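\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathcal{V}}
\renewcommand{\ss}{\mathfrak{s}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\renewcommand{\sp}{\mathrm{sp}}
\renewcommand{\sl}{\mathrm{sl}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\res}{\!\downarrow\!}

\title{Locally semisimple subalgebras of diagonal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a diagonal direct limit of semisimple Lie algebras embeds into a given diagonal locally simple Lie algebra $\gg$. The answer is a linear condition on the Bratteli diagram of the limit. For one class of algebras $\gg$ we assume that the limit is a direct sum of finitely generated ideals. For every $\gg$ this settles the embedding problem for all simple locally semisimple Lie algebras, and gives a numerical criterion for all direct sums of locally simple Lie algebras. The latter extends a theorem of Markouski and corrects it in two cases.

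Key words (2020 MSC): 17B05 and 17B65.
\end{abstract}

\section{Introduction}

A Lie algebra is \emph{locally simple (semisimple)} if it is the union of a chain of finite-dimensional simple (semisimple) subalgebras. Such a chain is called an \emph{exhaustion}. Diagonal locally finite Lie algebras go back to A.~Baranov \cite{B1}, \cite{B2}, and the infinite-dimensional locally simple ones were classified by A.~Baranov and A.~Zhilinskii \cite{BZ}. We reserve the name \emph{diagonal Lie algebra} for the latter. Examples are the finitary Lie algebras $\sl(\infty)$, $\so(\infty)$, $\sp(\infty)$, and the union $\sl(2^\infty)$ of the algebras $\sl(2^i)$ under the maps $x\mapsto\mathrm{diag}(x,x)$.

The study of semisimple subalgebras begins with A.~Malcev \cite{M} and E.~Dynkin \cite{D}. I.~Dimitrov and I.~Penkov \cite{DP} proved that the locally semisimple subalgebras of the three finitary Lie algebras are, up to isomorphism, the direct sums of finite-dimensional simple and finitary ones. S.~Markouski \cite{Mk} raised the problem for an arbitrary diagonal Lie algebra $\gg$ and treated locally simple subalgebras. We know of no later result on this problem.

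A non-finitary $\gg$ has many locally semisimple subalgebras which are not direct sums of simple ones. We consider all Lie algebras $\ss$ exhausted by semisimple subalgebras with diagonal inclusions. An embedding of $\ss$ into $\gg$ may involve arbitrary tensor constructions. Our main result, Theorem \ref{main}, shows that its existence is nevertheless decided by linear conditions on the Bratteli diagram of $\ss$. Two consequences hold for every non-finitary $\gg$. A non-finitary infinite-dimensional simple locally semisimple Lie algebra which embeds into $\gg$ also embeds diagonally (Corollary \ref{simple}). For a direct sum of locally simple Lie algebras the criterion is an explicit inequality (Corollary \ref{sums}). With one summand this is the main theorem of \cite{Mk}, except in two cases, where an example shows that the statement in \cite{Mk} needs correction.

Theorem \ref{main} has two restrictions. First, the exhaustion of $\ss$ is diagonal. For other locally semisimple algebras we have only the less explicit criterion of Proposition \ref{general}, and our last example shows that the reduction to standard modules fails for them. Second, when $\gg$ is rigid in the sense of Section 2, we prove necessity only for direct sums of finitely generated ideals. We do not know whether this assumption can be removed.

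Several ideas come from earlier work. Proposition \ref{general} is the standard argument of Bratteli and Elliott \cite{Br}, \cite{E}. Proposition \ref{construct} generalizes \cite[Proposition 3.1]{Mk}, where the use of exterior algebras is credited to Dimitrov. The use of the Dynkin index, and degree bounds like Lemma \ref{degree}, also occur in \cite{Mk}; see \cite{B1} for earlier bounds of this kind. Our necessity proofs differentiate characters. They were suggested by the description, due to T.~Enomoto and M.~Izumi \cite{EI}, of characters of unitary groups of simple AF algebras by products of traces.

\section{Preliminaries}

All Lie algebras are complex and of at most countable dimension. An \emph{embedding} is an injective homomorphism. The types $A$, $C$, $O$ refer to the algebras $\sl$, $\sp$, $\so$.

Throughout, $\gg=\bigcup_i\gg_i$ is a non-finitary diagonal Lie algebra. Thus the $\gg_i$ are classical of one type $X$, with natural modules $W_i$, and $W_{i+1}\res\gg_i$ is the sum of $l_i$ copies of $W_i$, $r_i$ copies of $W_i^*$ and $z_i$ trivial modules. The triple $(l_i,r_i,z_i)$ is the \emph{signature}. As in \cite{BZ} we assume that $l_i\ge r_i$, and that $r_i=0$ if $X\ne A$. Put
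\begin{gather*}
s_i=l_i+r_i,\qquad c_i=l_i-r_i,\qquad S_i=s_1\cdots s_{i-1},\qquad C_i=c_1\cdots c_{i-1},\\
\kappa_i=\dim W_i/S_i,\qquad \sigma_i=C_i/S_i,\qquad \QQ_S=\textstyle\bigcup_i S_i^{-1}\ZZ .
\end{gather*}
That $\gg$ is non-finitary means $S_i\to\infty$. The numbers $\kappa_i$ increase to a limit $\kappa\le\infty$, which up to normalization is the inverse of the density index of \cite{BZ}. The numbers $\sigma_i$ decrease to a limit $\sigma$. If only finitely many $s_i$ are even, we discard initial terms so that all $s_i$ and $c_i$ are odd, and we put $\QQ_C=\bigcup_iC_i^{-1}\ZZ$.

The algebra $\gg$ is \emph{sparse} if $\kappa=\infty$, \emph{pure} if $\kappa_i=\kappa$ for some $i$, and \emph{dense} otherwise. It is \emph{one-sided} if $r_i=0$ for large $i$. We call $\gg$ \emph{rigid} if it is not sparse and no prime divides infinitely many $s_i$.

Let $\kk$ be a finite-dimensional semisimple Lie algebra. Denote by $R(\kk)$ the additive group of its representation ring modulo the trivial module. The non-trivial simple modules $L$ form a basis, and $|\cdot|$ is the linear function with $|L|=\dim L$. Let $R_X(\kk)$ be the subgroup generated by all modules, the symplectic modules, or the orthogonal modules, for $X=A$, $C$, or $O$ respectively. For $X\neq A$ it consists of the self-dual elements in which the self-dual simple modules of the other type have even coefficients.

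Let $K(\kk)$ be the group of sequences $x=(x^i)$ in $R_X(\kk)$, defined for large $i$, such that
\[
x^{i+1}=l_ix^i+r_i(x^i)^*.
\]
Sequences which agree for large $i$ are identified. We write $x\ge0$ if $x^i$ has non-negative coefficients for large $i$, and we put
\[
t(x)=\lim_{i\to\infty}x^i/S_i\in R(\kk)\otimes\RR,\qquad |x|=|t(x)|=|x^i|/S_i .
\]
The limit exists, since the self-dual part of $x^i/S_i$ is constant and the anti-self-dual part is multiplied by $c_i/s_i$ at each step. The group $K(\kk)$ is the direct sum of its components at the pairs $\{L,L^*\}$. The \emph{support} of $x$ is the union of the pairs where its component is non-zero. If $x\geq0$, the coefficients of $t(x)+t(x)^*$ lie in $\QQ_S$ and are positive exactly on the support.

Let $\ss=\bigcup_n\ss_n$ be locally semisimple. A sequence $(M_n)$ is \emph{coherent} if $M_{n+1}\res\ss_n=M_n$ for all $n$. An \emph{admissible system} is a coherent sequence $0\le M_n\in K(\ss_n)$ such that, for each $n$,
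\begin{itemize}
\item every simple ideal of $\ss_n$ acts non-trivially on some module in the support of $M_n$;
\item $|M_n|\le\kappa_i$ for some $i$.
\end{itemize}

\begin{prop}\label{general}
A locally semisimple Lie algebra $\ss$ embeds into $\gg$ if and only if it has an admissible system.
\end{prop}
\begin{proof}
A homomorphism $\ss_n\to\gg$ has the class $(W_i\res\ss_n)_i\in K(\ss_n)$. For an embedding of $\ss$ these classes form an admissible system.

Conversely, let $(M_n)$ be admissible. For large $i$ we have $|M_n^i|\le\dim W_i$, so after adding trivial summands $M_n^i$ gives an embedding $\theta_n:\ss_n\to\gg_i$ of class $M_n$. For still larger $i$, the maps $\theta_n$ and $\theta_{n+1}$ define isomorphic $\ss_n$-module structures on $W_i$. Isomorphic orthogonal or symplectic modules are isometric \cite{M}. Hence, after conjugation by an element of $GL(W_i)$, $Sp(W_i)$ or $O(W_i)$, which does not change its class, $\theta_{n+1}$ extends $\theta_n$. Induction gives an embedding of $\ss$.
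\end{proof}

Fix a natural module for each simple ideal of each $\ss_n$. For an exceptional ideal this means a non-trivial module of least dimension. The natural modules and their duals are the \emph{standard} $\ss_n$-modules, and $\VV_n$ is the set of their isomorphism classes. We call $\ss$, with the given exhaustion, a \emph{diagonal limit} if every standard $\ss_{n+1}$-module restricts to a sum of standard and trivial $\ss_n$-modules. An embedding of $\ss$ into $\gg$ is \emph{diagonal} if each $M_n$ is supported in $\VV_n$.

Let $\ss$ be a diagonal limit. For $v\in\VV_n$ and $w\in\VV_m$ with $m\geq n$, let $a_{vw}$ be the multiplicity of $v$ in $w\res\ss_n$, and put $\len_n(w)=\sum_{v\in\VV_n}a_{vw}$. If $a_{vw}>0$, then $w$ is a \emph{descendant} of $v$. The \emph{Bratteli diagram} of $\ss$ has vertex set $\VV=\bigsqcup_n\VV_n$, with $a_{vw}$ edges from $v\in\VV_n$ to $w\in\VV_{n+1}$.

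An \emph{ideal} of the diagram is a set $J=\bigsqcup_n J_n\subset\VV$ closed under taking duals and descendants. We call $J$ \emph{large} if each function $\len_n$ is bounded on the vertices outside $J$. The empty ideal may be large, as it is for $\sl(\infty)$.

A function $f:J\to\RR$ is \emph{harmonic} if $f(v)=\sum_{w\in J_{n+1}}a_{vw}f(w)$ for all $v\in J_n$. It is \emph{positive} if all its values are positive. For $f\ge0$ the sums $\sum_{v\in J_n}f(v)\dim v$ increase with $n$, and their limit $\|f\|$ is the \emph{mass} of $f$.

For rigid $\gg$ we need a finer notion. A \emph{weighting} on $J$ is a sequence $\tau_n\in K(\ss_n)$ such that $\tau_n$ is the $J_n$-part of $\tau_{n+1}\res\ss_n$. It is \emph{positive} if each $\tau_n$ is non-negative and has support $J_n$. Its \emph{mass} is then $\|\tau\|=\sup_n|\tau_n|$. A positive harmonic function $f:J\to\QQ_S$ gives a positive weighting of mass $2\|f\|$:
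\begin{equation}\label{double}
\tau_n^i=S_i\sum_{v\in J_n}f(v)(v+v^*).
\end{equation}

The \emph{saturation} $J'$ of $J$ is the ideal of all vertices at which no infinite path outside $J$ starts. By K\"onig's lemma, for given $n$ and large $m$ all descendants of $J_n'$ in $\VV_m$ lie in $J$. Hence a positive weighting $\tau$ on $J$ extends to a positive weighting on $J'$ of the same mass: take the $J'_n$-part of $\tau_m\res\ss_n$ for large $m$.

Next we recall some facts about tensor modules. Let $\kk$ be classical, with natural module $v$ of dimension $N$. In types $C$ and $O$, a \emph{tensor module} of \emph{degree} $e$ is a simple module with highest weight $(\lambda,0,\dots,0)$, where $\lambda$ is a partition of $e$. In type $A$ the highest weight is $(\lambda^+_1,\lambda^+_2,\dots,0,\dots,-\lambda_2^-,-\lambda_1^-)$ for partitions with $|\lambda^+|+|\lambda^-|=e$. For a standard module $u$, let $\psi_j(u)$ be the function $g\mapsto\mathrm{tr}_u(g^j)$ on the simply connected group of $\kk$. We give it weight $j$.

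\begin{lemma}\label{tensor}
There is an increasing function $N(d)$ such that the following holds for $N\ge N(d)$ and $e\le d$.
\begin{itemize}
\item[(i)] A polynomial of weight at most $e$ in the $\psi_j(u)$ is determined by the function it defines. The characters of the tensor modules of degree at most $e$ form a basis of these polynomials.
\item[(ii)] Put $\partial_u=\partial/\partial\psi_1(u)$. Then $\partial_v$ sends a tensor module of degree $e$ to the sum of the modules obtained by removing a box from $\lambda$ (from $\lambda^+$ in type $A$). In type $A$, $\partial_{v^*}$ does the same for $\lambda^-$.
\item[(iii)] A tensor module $L$ of degree $e$ satisfies $N\sum_u\dim\partial_uL\le2e\dim L$, and also $4eN\le\dim L$ if $e\ge2$. Its polynomial is positive whenever all $\psi_1(u)\ge N/2$ and $\psi_j(u)=N$ for $j\ge2$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the formulas for universal characters, due to Littlewood in types $C$, $O$ (see \cite{KT}) and to Koike \cite{K} in type $A$. Start with the Schur function of $\lambda$, or in type $A$ with the product of the Schur functions of $\lambda^+$ and $\lambda^-$ in the variables of $v$ and $v^*$. The character is obtained by applying an operator $1+\Omega$, where $\Omega$ is a signed sum of weight-lowering skewing operators and is independent of $N$ and of the partitions.

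These polynomials form a basis by triangularity. For large $N$ they are characters of non-isomorphic simple modules, which gives (i). Skewing operators are differential operators with constant coefficients in the $\psi_j(u)$. They commute with $\partial_u$, so (ii) follows from Pieri's rule.

The polynomial of $L$ contains $\psi_1(v)^e$, respectively $\psi_1(v)^{|\lambda^+|}\psi_1(v^*)^{|\lambda^-|}$, with a positive coefficient. Every other monomial has fewer than $e$ factors and contains each $\psi_1(u)$ to no higher power. In the region described in (iii), the polynomial is therefore its leading term times $1+O(1/N)$, uniformly. Dimensions are the values at $\psi_j(u)=N$, and (iii) follows.
\end{proof}

We end this section with the approximation argument that will turn real solutions into integral ones.

\begin{lemma}\label{lift}
Let $0=H_0\leftarrow H_1\leftarrow\cdots$ be surjections of abelian groups, let $0=Y_0\leftarrow Y_1\leftarrow\cdots$ be linear maps of finite-dimensional real vector spaces, and let $t:H_n\to Y_n$ be homomorphisms commuting with them. Assume that $t$ maps $\ker(H_{n+1}\to H_n)$ onto a dense subgroup of $\ker(Y_{n+1}\to Y_n)$ for all $n$. Let $P_n\subset Y_n$ be convex sets with non-empty interior, such that $P_{n+1}$ maps onto $P_n$. Then there is a coherent sequence $h_n\in H_n$ with $t(h_n)\in\operatorname{int}P_n$.
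\end{lemma}
\begin{proof}
Linear maps commute with taking relative interiors of convex sets. So, given $h_n$, there is $y\in\operatorname{int}P_{n+1}$ lying over $t(h_n)$. Lift $h_n$ to $h\in H_{n+1}$. Choose $h'\in\ker(H_{n+1}\to H_n)$ with $t(h')$ sufficiently close to $y-t(h)$, and put $h_{n+1}=h+h'$.
\end{proof}

\section{Classification of diagonal limits contained in a diagonal Lie algebra}

Unless stated otherwise, $\ss$ is a diagonal limit. We begin with the construction of embeddings. It shows that the part of the diagram outside a large ideal can be accommodated in an arbitrarily small part of $\gg$.

\begin{prop}\label{construct}
If a large ideal $J$ carries a positive weighting $\tau$ with $\|\tau\|<\kappa$, then $\ss$ embeds into $\gg$.
\end{prop}
\begin{proof}
Replace $J$ by its saturation and put $Q=\VV\setminus J$. Every vertex of $Q$ starts an infinite path in $Q$, and all its predecessors lie in $Q$.

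\emph{Step 1. There is a coherent sequence $\tilde\tau_n\in K(\ss_n)$, supported in $\VV_n$, whose $J_n$-part is $\tau_n$.} Positivity is not required here.

For $v\in Q$ let $b=b(v)$ be the least integer with $\len_b(v)>0$. Put $\pi(v)=(b,-\len_b(v),\eta)$, where $\eta=1$ if $v$ is self-dual and $\eta=0$ otherwise. Since $J$ is large, only finitely many of these triples have a given first entry. They are therefore well ordered lexicographically.

Let $v\to w$ be an edge in $Q$, and let $b=b(v)$. Then $b(w)\le b$, and $\len_b(w)=\sum_{v'}a_{v'w}\len_b(v')\ge\len_b(v)$, where $v'$ runs over the predecessors of $w$. If the first two entries of $\pi(v)$ and $\pi(w)$ agree, then $a_{vw}=1$ and $v$ is the only predecessor of $w$ with $\len_b>0$. If in addition $w$ is self-dual, then so is $v$, and both are orthogonal or both are symplectic. Hence always $\pi(w)\le\pi(v)$. When equality holds, restriction induces an isomorphism between the components of $K$ at $\{w,w^*\}$ and at $\{v,v^*\}$. Moreover, the pairs $\{v,v^*\}$ with a given value of $\pi$ form a forest: each has at most one predecessor among them.

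We define the components of $\tilde\tau$ by induction on $\pi$. On one forest, coherence says that the component at a node is the sum of the components at its successors in the forest, plus a term that is already known. These equations determine the components at the nodes with finitely many descendants in the forest. Every other node has a successor with infinitely many descendants in the forest. Proceeding level by level, we use the component at one such successor to satisfy the equation, and set the remaining free components equal to zero.

\emph{Step 2. Comparison with a non-negative real extension.} The elements $t(\tau_m)\res\ss_n$ increase with $m$ and are bounded. Their limits $\bar\tau_n$ are non-negative and coherent, and $|\bar\tau_n|\le\|\tau\|$. The differences $y_n=\bar\tau_n-t(\tilde\tau_n)$ are coherent and supported in $Q_n$.

For an infinite path $(w_m)$ in $Q$, the elements $w_m\res\ss_n\in R(\ss_n)$ increase with $m$. Since $J$ is large, they stabilize at some $\rho_n$. The sequence $\rho=(\rho_n)$ is coherent, and for each $n$ only finitely many $\rho_n$ arise in this way.

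We claim that $y_n$ lies in their span. Otherwise some linear form $\xi$ vanishes on all $\rho_n$ but not on $y_n=y_m\res\ss_n$. Then each $Q_m$ with $m\ge n$ contains a vertex $w$ such that $\xi(w\res\ss_n)\ne0$. If $m>n$, any such vertex has a predecessor with the same property. K\"onig's lemma gives an infinite path of such vertices, and for this path $\xi(\rho_n)\neq0$, a contradiction.

\emph{Step 3. Correction by exterior algebras.} Regard $\rho_n$ as a module without trivial summands, and for $0<\beta<1$ put
\[
E_n(\rho,\beta)=\sum_k\beta^k(1-\beta)^{|\rho_n|-k}{\textstyle\bigwedge^k}\rho_n .
\]
Its character is $\det_{\rho_n}(1-\beta+\beta g)$, which is unchanged when trivial summands are added to $\rho_n$. As elements of $R(\ss_n)\otimes\RR$, the $E_n(\rho,\beta)$ are therefore coherent, and $|E_n(\rho,\beta)|\le1$. They are polynomials in $\beta$ with coefficients in $R(\ss_n)$, and the coefficient of $\beta$ is $\rho_n$.

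Put $\chi_i=\prod_{j\ge i}c_j/s_j$. If $X\ne A$, or if all $\chi_i$ vanish, then all values of $t$ are self-dual, and so is $y_n$. In this case we replace $E_n$ by $E_n+E_n^*$. Otherwise $X=A$ and $\chi_i\to1$, and we keep $E_n$. In either case let $\Gamma_n\subset R_X(\ss_n)$ be the lattice generated by the coefficients of all the polynomials $E_n(\rho,\beta)$. It is stable under duality. Its real span $Y_n$ contains $y_n$ and is spanned by the elements $E_n(\rho,\beta)$.

Let $H_n\subset K(\ss_n)$ consist of the sequences with terms in $\Gamma_n$. Restriction maps $\Gamma_{n+1}$ onto $\Gamma_n$, hence $H_{n+1}$ onto $H_n$. The lattice $\Gamma'=\ker(\Gamma_{n+1}\to\Gamma_n)$ spans $\ker(Y_{n+1}\to Y_n)$. The sequence $x$ with $x^i=\gamma\in\Gamma'$ satisfies
\[
t(x)=\frac1{S_i}\Big(\frac{1+\chi_i}2\,\gamma+\frac{1-\chi_i}2\,\gamma^*\Big).
\]
Since $S_i\to\infty$, and either all $\gamma$ are self-dual or $\chi_i\to1$, these elements are dense in the span of $\Gamma'$.

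Choose $\varepsilon>0$ with $\|\tau\|+2\varepsilon<\kappa$. Let $P_n$ be the convex hull of $0$ and all $\varepsilon E_n(\rho,\beta)$. Lemma \ref{lift} gives a coherent sequence $h_n\in H_n$ with $t(h_n)\in y_n+\operatorname{int}P_n$. Put $M_n=\tilde\tau_n+h_n$. Then $t(M_n)\in\bar\tau_n+\operatorname{int}P_n$, so $|M_n|<\kappa$.

Let $\Psi_n$ be the set of non-trivial constituents of the exterior algebras of the $\rho_n$. It is stable under duality, contains $Q_n$, and does not meet $J_n$. Thus $M_n$ is the sum of $\tau_n$ and an element supported in $\Psi_n$. For $L\in\Psi_n$, the coefficient of $L$ is a non-zero linear form on $Y_n$ which is non-negative on $P_n$. It is therefore positive on $\operatorname{int}P_n$. So the coefficient of $L$ is positive in $t(M_n)$, and hence in $M_n^i$ for large $i$. We conclude that $M_n\ge0$ and that its support contains $\VV_n$. The system $(M_n)$ is admissible.
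\end{proof}

\textbf{Remark.} Taking $J=\emptyset$, we see that $\gg$ contains the Lie algebra of locally constant maps from the Cantor set to $\sl(\infty)$, or to any finite-dimensional simple Lie algebra. In contrast with the subalgebras in \cite{DP}, these have no minimal ideals.

\medskip
We turn to necessary conditions, and fix an admissible system $(M_n)$. In each $\ss_n$ choose an $\sl(2)$-triple with non-zero projection to every simple ideal. Let $d_n$ be the largest eigenvalue of its semisimple element on the modules in the support of $M_n$, and put
\[
N_n=\max\{N(d_n),\,2d_n+3,\,249\}.
\]
For $m\geq n$, call $w\in\VV_m$, and also the corresponding simple ideal of $\ss_m$, \emph{$n$-heavy} if $\len_n(w)\ge N_n$. Such an ideal is classical, because $\dim w>248$. A vertex is \emph{heavy} if it is $n$-heavy for some $n$. The $n$-heavy vertices form an ideal, and the heavy vertices form a large ideal.

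A simple $\ss_m$-module is a tensor product of simple modules over the simple ideals. We call it \emph{small} if, for each $n\le m$, its factors at the $n$-heavy ideals are tensor modules whose degrees add up to at most $d_n$.

\begin{lemma}\label{degree}
Every module $L$ in the support of $M_m$ is small.
\end{lemma}
\begin{proof}
Fix $n\le m$, and let $h\in\ss_n$ be the chosen semisimple element. The non-trivial constituents of $L\res\ss_n$ lie in the support of $M_n$. So the largest eigenvalues of $h$ on the factors of $L$, which are non-negative, add up to at most $d_n$.

Consider a factor at an $n$-heavy ideal with natural module $w$. Let $\lambda$ be its highest weight, $e$ the largest eigenvalue of $h$ on it, and $r=\len_n(w)\ge2d_n+3$. The spectrum of $h$ on $w$ is symmetric, and at least $r$ eigenvalues are $\ge1$. Conjugate the projection of $h$ to a dominant element $(h_1,h_2,\dots)$, so that $e=\sum_k\lambda_kh_k$.

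In type $A$, with $N=\dim w$, we get $e\ge\sum_{k\le r}(\lambda_k-\lambda_{N+1-k})$. Hence $\lambda_r=\lambda_{N+1-r}$, and we may normalize this value to be $0$. In types $C$ and $O$ the last two terms of $\sum_k\lambda_kh_k$ have a non-negative sum, so $e\ge\lambda_1+\dots+\lambda_{r-2}$. Hence $\lambda_{r-2}<1/2$, that is, $\lambda_{r-2}=0$. In all cases the factor is a tensor module of degree at most $e$.
\end{proof}

For a heavy $w\in\VV_m$ and a small $L$, define $\partial_wL$ by applying $\partial_w$ to the corresponding factor of $L$. By Lemma \ref{tensor} (ii) this is a sum of small modules. We regard it as an element of the full representation ring, keeping trivial summands. Since $\partial_w$ kills the trivial module, $\partial_wM_m^i$ is well defined. The operators $\partial_w$ commute, and $(\partial_wL)^*=\partial_{w^*}(L^*)$.

\begin{lemma}\label{chain}
Let $L$ be a small $\ss_m$-module and let $k\le m$. The constituents of $L\res\ss_k$ are small, and for every heavy $v\in\VV_k$
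\[
\partial_v(L\res\ss_k)=\sum_{w}a_{vw}\,(\partial_wL)\res\ss_k ,
\]
where $w$ runs over the descendants of $v$ in $\VV_m$.
\end{lemma}
\begin{proof}
Fix $n\le k$. The character of $L$ is a polynomial of weight at most $d_n$ in the $\psi_j(w)$ with $w$ $n$-heavy, multiplied by the character of the remaining factors. The $n$-heavy ideals of $\ss_k$ act trivially on these remaining factors. Restriction replaces $\psi_j(w)$ by $\sum_va_{vw}\psi_j(v)$ plus a constant. So the restricted character is a polynomial of weight at most $d_n$ in the $\psi_j(v)$ with $v$ $n$-heavy, whose coefficients are virtual characters of the other ideals of $\ss_k$. Lemma \ref{tensor} (i) gives the first assertion. For $n$-heavy $v$ the formula is the chain rule for this substitution.
\end{proof}

By Lemma \ref{chain}, $w\mapsto\dim\partial_wt(M_m)$ is a harmonic function on the heavy vertices. Its mass may be infinite. The next two propositions reduce the mass without losing integrality.

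\begin{prop}\label{flexible}
Assume that $\gg$ is neither sparse nor rigid, and that $\ss$ has an admissible system. Then the ideal $J$ of heavy vertices carries a positive harmonic function $J\to\QQ_S$ of mass at most $1$.
\end{prop}
\begin{proof}
Let $G$ be the direct limit of the spaces $\RR^{J_m}$ under the maps $v\mapsto\sum_wa_{vw}w$. Harmonic functions on $J$ are the same as linear forms on $G$. Put $\omega_m=\sum_{v\in J_m}(\dim v)v\in\RR^{J_m}$. The image of $\omega_m$ at the next level is at most $\omega_{m+1}$ in each coordinate.

Put $M_m^+=t(M_m)+t(M_m)^*$. For $u=\sum u_vv\in\RR^{J_m}$ set $\partial_u=\sum u_v\partial_v$ and
\[
F(u)=2\kappa+\sum_{k\ge1}\frac1{k!}\dim\partial_u^kM_m^+ .
\]
By Lemma \ref{chain}, $F$ is a well-defined function on $G$. It is a polynomial on each $\RR^{J_m}$, and we use $\partial_u$ also for its directional derivatives.

If $u\ge-\omega_m/2$ and $L$ is small, then $\sum_{k\ge0}\dim\partial_u^kL/k!>0$, by Taylor's formula and Lemma \ref{tensor} (iii) applied to each heavy factor. Since $|M_m^+|\le2\kappa$, and since derivatives of small modules are sums of small modules, we obtain
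\begin{equation}\label{pos}
DF(u)\ge0\quad\text{for }u\ge-\omega_m/2 .
\end{equation}
Here and below $D=\partial_{v_1}\cdots\partial_{v_k}$ is any monomial with $k\ge0$ and $v_j\in J$. The vertices $v_j$ may have any levels, because we can pass to a common later level.

Let $p$ be a prime dividing infinitely many $s_i$, so that $\QQ_S$ is a $\ZZ[1/p]$-module. Let $H$ be the $\ZZ[1/p]$-module generated by the harmonic functions $u\mapsto\partial_uDF(0)$. Their values at vertices lie in $\QQ_S$. Let $U\subset G$ be their common kernel. By Taylor's formula, $F$ is invariant under translation by $U$. No vertex $v\in J_m$ lies in $U$, since $\partial_vF(0)=\dim\partial_vM_m^+>0$ by admissibility.

Let $P$ be the convex set of non-negative harmonic functions of mass at most $1$ which vanish on $U$. We claim that the common kernel of $P$ is $U$. Let $u$ be annihilated by $P$, and let $\beta\in\RR$. Write $U_m\subset\RR^{J_m}$ for the preimage of $U$. We first show that
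\begin{equation}\label{cone}
\beta u+\omega_m/2\in U_m+\RR_{\ge0}^{J_m}\quad\text{for some }m .
\end{equation}
If not, then for every large $m$ Farkas' lemma gives a non-negative linear form $f_m$ on $\RR^{J_m}$ which vanishes on $U_m$ and is negative at $\beta u+\omega_m/2$. Normalize it by $f_m(\omega_m)=1$. Then $f_m(\beta u)<-1/2$, and $f_m(\omega_n)\le1$ for $n\le m$. A subsequence converges pointwise to some $f\in P$ with $f(\beta u)\le-1/2$, a contradiction.

By (\ref{pos}), (\ref{cone}) and invariance under $U$, we have $DF(\beta u)\ge0$ for all $D$ and all real $\beta$. Fix any level $m$ at which $u$ is represented. We show that $\partial_uDF(0)=0$ for all monomials $D$ in the vertices of $J_m$, by descending induction on the degree of $D$. This is clear in large degree. If it holds in all degrees above that of $D$, then $\partial_u^jDF(0)=0$ for $j\ge2$. So $\beta\mapsto DF(\beta u)$ is affine. Being non-negative on $\RR$, it is constant. This completes the induction. Since $m$ is arbitrarily large, $u\in U$, and the claim is proved.

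Let $H_n$ and $P_n$ be the restrictions of $H$ and $P$ to $J_n$, and let $Y_n$ be the annihilator of $U_n$. Both $H_n$ and $P_n$ span $Y_n$. As $0\in P_n$, the set $P_n$ has non-empty interior in $Y_n$. Since $H_n$ consists of rational vectors, $\ker(H_{n+1}\to H_n)$ spans $\ker(Y_{n+1}\to Y_n)$. It is dense there because it is a $\ZZ[1/p]$-module.

Lemma \ref{lift} gives a harmonic function $f:J\to\QQ_S$ whose restriction to each $J_n$ lies in $\operatorname{int}P_n$. In particular $\|f\|\le1$. Evaluation at $v\in J_n$ is a non-zero linear form on $Y_n$ which is non-negative on $P_n$, so $f(v)>0$.
\end{proof}

In the rigid case no division by $p$ is available, and the exact mass matters. Let $\VV_n^+$ be the set of non-trivial constituents of the $\ss_n$-modules $u\otimes v$, where $\dim u\le2$ and $v$ is standard or trivial. It is finite, and it equals $\VV_n$ unless $\ss_n$ has an ideal isomorphic to $\sl(2)$. We call an ideal of $\ss$ \emph{finitely generated} if it is generated, as an ideal, by a finite set.

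\begin{prop}\label{rigid}
Assume that $\gg$ is not sparse and that $\ss=\bigoplus_\alpha\ss^\alpha$ is a direct sum of finitely generated ideals. Let $(M_n)$ be an admissible system in which some $M_n$ is not supported in $\VV_n^+$. Then some large ideal carries a positive weighting of mass less than $\kappa$.
\end{prop}
\begin{proof}
Choose $k_\alpha$ such that $\ss^\alpha\cap\ss_{k_\alpha}$ generates the ideal $\ss^\alpha$. Let $I^\alpha\subset\VV$ consist of the standard modules of $\ss^\alpha\cap\ss_{k_\alpha}$ and their descendants. The simple ideals corresponding to $I^\alpha$ span $\ss^\alpha$, so the $I^\alpha$ are disjoint. Let $J^\alpha$ be the ideal of $k_\alpha$-heavy vertices of $I^\alpha$, and put $J=\bigsqcup_\alpha J^\alpha$.

We check that $J$ is large. Given a vertex $v$, there is $m$ such that all its descendants in $\VV_m$ lie in $\bigsqcup_\alpha I^\alpha$. Let $c=\max_{w\in\VV_m}a_{vw}$. Every later descendant $w$ lies in one of finitely many $I^\alpha$ and satisfies $a_{vw}\le c\,\len_{k_\alpha}(w)$. Hence $a_{vw}$ is bounded outside $J$.

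Let $\phi$ be the additive function on modules which equals $1$ on the trivial simple module and $2$ on every other simple module. For $m\ge n$ put
\[
(\tau_m^{\alpha,n})^i=\sum_{w\in J_m^\alpha}\phi\big((\partial_wM_m^i)\res\ss_n\big)\,w .
\]
The right-hand side is additive in $M_m^i$ and commutes with duality. To see that $\tau_m^{\alpha,n}\in K(\ss_m)$, it remains to check that the coefficient of $w$ is even when $X\ne A$ and $w$ is self-dual of the other type. A summand $L+L^*$ of $M_m^i$ contributes an even number. Let $L$ be a self-dual simple summand of type $X$. Removing a box multiplies the sign of the invariant form by the sign of the form on $w$, so $\partial_wL$ is symplectic. The trivial module has even multiplicity in its restriction to $\ss_n$, so the contribution is again even.

By Lemma \ref{chain} and admissibility, $\tau^{\alpha,n}$ is a positive weighting on $J^\alpha$; its terms with $m<n$ are defined by restriction. Let $g$ be the harmonic function on $J^\alpha$ formed by the coefficients of the $t(\tau^{\alpha,n}_m)$, and let $f(w)=\dim\partial_wt(M_m)$ for $w\in J^\alpha_m$. Then $0\le g\le f$. Lemma \ref{tensor} (iii) gives $\|f\|\le2d_{k_\alpha}\kappa<\infty$. The level sums of the non-negative harmonic function $f-g$ increase, and therefore
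\begin{equation}\label{tail}
\|\tau^{\alpha,n}\|-|\tau_n^{\alpha,n}|\le\|f\|-\sum_{v\in J_n^\alpha}f(v)\dim v\longrightarrow0\qquad(n\to\infty).
\end{equation}

For a small $\ss_n$-module $L$ put $\theta(L)=\sum_{v\in J_n}\phi(\partial_vL)\dim v$. We claim that
\begin{equation}\label{gain}
\theta(L)\le\dim L,\qquad\text{and}\qquad\theta(L)\le\tfrac23\dim L\ \text{ if }L\notin\VV_n^+ .
\end{equation}
Write $L=L_0\otimes L_1\otimes\dots\otimes L_k$, where $L_1,\dots,L_k$ are the non-trivial factors at the ideals belonging to $J_n$. If $k=0$, then $\theta(L)=0$. A factor $L_j$ of degree $e$, with natural module of dimension $N$, contributes at most $2eN$ to $\theta(L)$. This is $2\dim L_j$ if $e=1$, and at most $\frac12\dim L_j$ if $e\geq2$. Since each $\dim L_j\ge6$, we get $\theta(L)\le\frac23\dim L$ unless $k=1$ and $L_1$ is standard. In that case $\theta(L)=\phi(L_0)\dim L_1$, and (\ref{gain}) follows as well.

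Let $\nu_n$ be the value of $|\cdot|$ on the part of $t(M_n)$ outside $\VV_n^+$. The non-trivial constituents of the restriction of a module in $\VV_{n+1}^+$ lie in $\VV_n^+$. So $\nu_n$ increases with $n$, and by assumption its limit $\nu$ is positive. By (\ref{gain}), $\sum_\alpha|\tau_n^{\alpha,n}|\le\kappa-\nu_n/3$. Together with (\ref{tail}) and Fatou's lemma this gives
\[
\sum_\alpha\inf_n\|\tau^{\alpha,n}\|\le\kappa-\nu/3 .
\]
Choose integers $n_\alpha$ with $\sum_\alpha\|\tau^{\alpha,n_\alpha}\|<\kappa$. Then $\sum_\alpha\tau^{\alpha,n_\alpha}$ is the required weighting on $J$.
\end{proof}

These propositions combine into our main result.

\begin{theo}\label{main}
Let $\gg$ be a non-finitary diagonal Lie algebra, and let $\ss$ be a diagonal limit of semisimple Lie algebras with Bratteli diagram $\VV$.
\begin{itemize}
\item[a)] Let $\gg$ be sparse. Then $\ss$ embeds into $\gg$ if and only if there is a positive harmonic function $\VV\to\QQ_S$.
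\item[b)] Let $\gg$ be neither sparse nor rigid. Then $\ss$ embeds into $\gg$ if and only if some large ideal $J$ carries a positive harmonic function $J\to\QQ_S$ of finite mass.
\item[c)] Let $\gg$ be rigid, and let $\ss$ be a direct sum of finitely generated ideals. Then $\ss$ embeds into $\gg$ if and only if one of the following holds:
\begin{itemize}
\item[1)] some large ideal carries a positive weighting of mass less than $\kappa$;
\item[2)] there is an admissible system with each $M_n$ supported in $\VV_n^+$.
\end{itemize}
If no $\ss_n$ has an ideal isomorphic to $\sl(2)$, then 2) says that $\ss$ embeds diagonally.
\end{itemize}
\end{theo}
\begin{proof}
a) Given the function, (\ref{double}) is an admissible system, because $\kappa_i\to\infty$. Conversely, let $\ss\subset\gg$. The invariant form $\mathrm{tr}_{W_i}(xy)/S_i$ does not depend on $i$. On $\ss_n$ it equals $\sum_{v\in\VV_n}f(v)\,\mathrm{tr}_v(xy)$ for a unique function $f$ with $f(v)=f(v^*)$. By uniqueness $f$ is harmonic. The Dynkin index of a non-trivial module over a simple Lie algebra is a positive integer, and the index of a natural module is one of $1,2,4,6,12,60$, see \cite{D}. Hence $120f$ is positive and takes values in $\QQ_S$.

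b) Necessity is Proposition \ref{flexible}. For sufficiency, divide the function by a high power of a prime which divides infinitely many $s_i$. Then (\ref{double}) has mass less than $\kappa$, and Proposition \ref{construct} applies.

c) This follows from Propositions \ref{general}, \ref{construct} and \ref{rigid}.
\end{proof}

For simple Lie algebras both restrictions on $\ss$ hold automatically.

\begin{corollary}\label{simple}
Let $\ss$ be an infinite-dimensional simple locally semisimple Lie algebra other than $\sl(\infty)$, $\so(\infty)$, $\sp(\infty)$. The following are equivalent.

1) $\ss$ embeds into $\gg$.

2) For a suitable exhaustion, $\ss$ is a diagonal limit and embeds diagonally into $\gg$. That is, $\VV$ carries a positive weighting $\tau$ such that each $|\tau_n|$ is at most some $\kappa_i$.
\end{corollary}
\begin{proof}
Assume 1). Then $\ss$ lies in a locally finite associative algebra, so it is diagonal in the sense of \cite[Corollary 3.9]{B2}. By \cite[Propositions 2.7 and 2.13]{BR}, it has a semisimple exhaustion with diagonal inclusions in which all simple ideals have rank greater than $10$. The empty ideal of its diagram is not large. Indeed, otherwise each element would have bounded rank on the natural modules, and $\ss$ would be finitary by \cite[Theorem 2.14]{BR}. Since $\ss$ is simple, the saturation of any non-empty ideal is $\VV$. Theorem \ref{main} and (\ref{double}) now give 2), after the same rescaling as above in case b). The converse is clear.
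\end{proof}

We next make the criterion numerical for direct sums of locally simple Lie algebras. By \cite[Corollary 5.11]{B1}, only finite-dimensional and diagonal summands can occur in $\gg$. For a non-finitary diagonal Lie algebra $\ss'$, denote its invariants by $X'$, $S_n'$, $\kappa'$, $\sigma'$, and so on. Put $\Lambda(\ss')=\{q\in\QQ: q\QQ_{S'}\subset\QQ_S\}$ and
\[
\mu(\ss')=\begin{cases}
\infty&\text{if $\ss'$ is sparse or $\Lambda(\ss')=0$},\\
0&\text{if $\ss'$ is not sparse and $\Lambda(\ss')$ is not cyclic},\\
\epsilon q\kappa'&\text{if $\ss'$ is not sparse and $\Lambda(\ss')=\ZZ q$ with $q>0$}.
\end{cases}
\]
In the last case no prime divides infinitely many $s_i$ or $s_n'$, so all these numbers are odd by our convention. We set $\epsilon=1$ in the following two cases, and $\epsilon=2$ otherwise:
\begin{itemize}
\item $X'\ne A$, and $X=X'$ or $X=A$;
\item $X'=X=A$, and there is a rational $y>0$ with $y\QQ_{C'}\subset\QQ_C$ and $y\sigma\le q\sigma'$, the inequality being strict if $\ss'$ is one-sided and $\gg$ is not.
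\end{itemize}
For finite-dimensional or finitary $\ss'$ we put $\mu(\ss')=0$.

\begin{corollary}\label{sums}
Let $\ss=\bigoplus_\alpha\ss^\alpha$ be a finite or countable direct sum of finite-dimensional simple and diagonal Lie algebras. Put $\mu=\sum_\alpha\mu(\ss^\alpha)$.
\begin{itemize}
\item[a)] Let $\gg$ be sparse. Then $\ss$ embeds into $\gg$ if and only if $\Lambda(\ss^\alpha)\ne0$ for every infinite-dimensional non-finitary summand.
\item[b)] Let $\gg$ be non-sparse. Then $\ss$ embeds into $\gg$ if $\mu<\kappa$, and does not if $\mu>\kappa$.
\item[c)] Let $\mu=\kappa<\infty$, and let no summand be $\sl(2)$. Then $\ss$ embeds into $\gg$ if and only if all $\mu(\ss^\alpha)$ are positive and at least one of the following holds: $\gg$ is pure, some summand is dense, or there are infinitely many summands.
\end{itemize}
\end{corollary}
\begin{proof}
Exhaust $\ss$ by the algebras $\bigoplus_{\alpha\le n}\ss_n^\alpha$. The diagram is the disjoint union of the diagrams of the summands. We show that, for a summand $\ss'$, the number $\mu(\ss')$ is the infimum of the masses of positive weightings on large ideals of its diagram. If $\ss'$ is finite dimensional or finitary, the empty ideal is large, and the whole diagram carries a positive integer-valued harmonic function.

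Otherwise the saturation of a large ideal is the whole diagram. Let $v_n$ be the natural $\ss_n'$-module, which we may assume to have large dimension. For a positive weighting $\tau$, the sum of the coefficients of $\tau_n^i$ is $aS_i/S_n'$ for some positive $a\in\Lambda(\ss')$, and $|\tau_n|=a\kappa_n'$. Conversely, for each positive $a\in\Lambda(\ss')$ the weighting $(aS_i/S'_n)(v_n+v_n^*)$ has parameter $2a$. This proves a), by Theorem \ref{main} a). It also reduces our assertion to the following one: if $\Lambda(\ss')=\ZZ q$, then the parameter $a=q$ occurs exactly when $\epsilon=1$.

The denominator of $q\in\QQ_S$ is odd. So is its numerator, since $q/2\notin\Lambda(\ss')$. Hence $qS_i/S_n'$ is an odd integer for large $i$. If $X\ne A$, an element of $R_X(\ss_n')$ supported in $\{v_n,v_n^*\}$ can have an odd sum of coefficients only when $X'=X$. If $X'\ne A$ and $X\in\{X',A\}$, then $(qS_i/S'_n)v_n$ is a weighting.

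Let $X'=X=A$. The difference between the coefficients of $v_n$ and $v_n^*$ in $\tau_n^i$ is $yC_i/C_n'$ for a constant $y$, and by duality we may take $y\ge0$. A weighting with parameters $q$ and $y$ exists if and only if, for each $n$ and all large $i$, the number $yC_i/C_n'$ is an odd integer not exceeding $qS_i/S_n'$. For $y>0$ oddness can always be achieved by dividing $y$ by a power of $2$. So the condition is that some $y>0$ satisfies $y\QQ_{C'}\subset\QQ_C$ and that, for each $n$, $y\sigma_i\le q\sigma_n'$ for some $i$. Each of the sequences $\sigma_i$, $\sigma'_n$ attains its limit exactly when the corresponding algebra is one-sided. This is the stated condition for $\epsilon=1$.

The first half of b) now follows from Proposition \ref{construct}. The second follows from Theorem \ref{main}, after discarding the summands $\sl(2)$. In c) the algebra $\gg$ is rigid, and condition 1) of Theorem \ref{main} c) fails. Condition 2) requires a positive weighting of mass exactly $\mu(\ss^\alpha)$ on the whole diagram of each summand. This exists if and only if $\mu(\ss^\alpha)>0$. The sum $\tau$ of these weightings is admissible unless $\gg$ is dense and $|\tau_n|=\kappa$ for some $n$. The last equality occurs exactly when there are finitely many summands and all of them are pure.
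\end{proof}

\textbf{Remark.} For one summand, Corollary \ref{sums} agrees with \cite[Theorem 3.11]{Mk}, except for the value of $\epsilon$ when one algebra is one-sided and the other is two-sided strongly non-symmetric (that is, not one-sided and with $\sigma>0$). The following example shows the difference in both directions.

Choose odd integers $1<b_1<b_2<\cdots$ such that all the numbers $b_n$ and $a_n=b_n+2$ are pairwise coprime. For instance, take $b_n\equiv-1$ modulo twice the product of the earlier numbers. Put
\[
s_n=a_nb_{n+1},\qquad c_n=a_{n+1}b_n<s_n,\qquad m_n=3s_1\cdots s_{n-1}.
\]
Let $\ft$ and $\ft_0$ be the unions of the algebras $\sl(m_n)$ with signatures $\big(\frac{s_n+c_n}2,\frac{s_n-c_n}2,0\big)$ and $(s_n,0,0)$ respectively. For $\ft$ we have $\sigma=b_1/a_1$ and $\QQ_C=(a_1/b_1)\QQ_S$. In both directions $q=1$ and $\kappa'=\kappa$.

The choice $y=b_1/a_1$ shows that $\ft$ embeds into $\ft_0$. Explicitly, the maps $\sl(m_n)\to\sl(a_nm_n)$ of signature $(b_n+1,1,0)$ are compatible with inclusions of signature $(a_{n+1}b_{n+1},0,0)$ between their targets. In the other direction $y$ must be an integer multiple of $a_1/b_1$, so $y\sigma\ge1$, and $\ft_0$ does not embed into $\ft$. Theorem 3.11 in the arXiv version of \cite{Mk} gives the opposite answer in both cases.

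\medskip
\textbf{Remark.} The sets $\VV_n^+$ cannot be replaced by $\VV_n$ in Theorem \ref{main} c). With $m_n$ as above, let $\ss'=\bigcup_n\so(m_n)$ and $\gg=\bigcup_n\sp(2m_n)$, both with signatures $(s_n,0,0)$. Then $\mu(\ss')=\kappa$, so $\sl(2)\oplus\ss'$ satisfies neither condition 1) nor the condition for a diagonal embedding. It nevertheless embeds into $\gg$ through the modules $\CC^2\otimes\CC^{m_n}$.

\medskip
Finally, one might hope to treat every locally semisimple Lie algebra by using the modules that occur in restrictions of standard modules. This is not possible. Choose $\eta_n\in\{0,1\}$ such that the $3$-adic number $\xi=\sum_{n\ge0}\eta_n(3/4)^n$ is irrational. Such a choice exists because distinct sequences give distinct sums. Let
\[
\ss_n=\sl(A_n)\oplus\sl(B_n)\oplus\sl(D_n)\oplus\sl(U_n),
\]
where $\dim A_0=32$ and $\dim B_0=\dim D_0=\dim U_0=4$, and define the inclusions by
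\begin{align*}
A_{n+1}&=8A_n+2\eta_n\,D_n\otimes U_n,& D_{n+1}&=3D_n,\\
B_{n+1}&=4B_n+(1-\eta_n)D_n,& U_{n+1}&=2U_n .
\end{align*}
All multiplicities grow exponentially, so there are no paths of the kind used in Proposition \ref{construct}. The faithful modules $W_n=A_n+B_n\otimes U_n+D_n\otimes U_n$ satisfy $W_{n+1}\res\ss_n=8W_n$. Hence $\ss=\bigcup_n\ss_n$ embeds into $\sl(2^\infty)$.

The $\ss_n$-modules that occur in restrictions of standard modules are $A_n$, $B_n$, $D_n$, $U_n$, $D_n\otimes U_n$ and their duals. Suppose that an admissible system for $\sl(2^\infty)$ were supported on these. Let $x_n$ and $z_n$ be the coefficients of $A_n$ and $D_n\otimes U_n$ in $t(M_n)+t(M_n)^*$. They lie in $\ZZ[1/2]$, and
\[
x_n=8x_{n+1}\ne0,\qquad z_n=6z_{n+1}+2\eta_nx_{n+1}.
\]
Passing to the $3$-adic limit gives $\xi=4z_0/x_0\in\QQ$, a contradiction.

\end{document}
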